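\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainagain}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H^3}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Ping-pong and the pro-normal topology on lattices in $\PSL_2\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner, Souto and Storm showed that a finitely generated subgroup of a lattice in $\PSL_2(\C)$ is closed in the topology generated by the cosets of nontrivial normal subgroups. We give a simpler proof of their theorem. After the usual reduction to geometrically finite subgroups, it consists of ping-pong with convex subsets of hyperbolic space. A single argument covers all lattices, including those with torsion or cusps.
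\end{abstract}

\maketitle

\section{Introduction}

One way to study a subgroup $\Delta$ of an infinite group $\Gamma$ is to look at its images in the proper quotients of $\Gamma$, and to ask whether these images determine it. This note concerns that question when $\Gamma$ is a lattice in $\PSL_2(\C)$ and $\Delta$ is finitely generated.

The question has a topological formulation. Suppose that any two nontrivial normal subgroups of $\Gamma$ intersect nontrivially. Their cosets then form the basis of a group topology, and one says that the \emph{pro-normal topology} is well defined. The open subgroups are those containing a nontrivial normal subgroup of $\Gamma$. As in any topological group, they are also closed. We will prove the following result.

\begin{thm}[Glasner--Souto--Storm \cite{GSS}]\label{thm:main}
Every lattice $\Gamma<\PSL_2(\C)$ has a well defined pro-normal topology, in which all finitely generated subgroups are closed. Furthermore, a finitely generated subgroup of infinite index equals the intersection of the open subgroups that strictly contain it.
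\end{thm}

Every proof known to us, including the one below, uses the tameness theorem and the covering theorem to reduce to a geometrically finite $\Delta$. The proofs differ in what they do next. In \cite{GSS} one takes the normal closure of a high power of a suitable loxodromic element and shows that it meets $\Delta$ trivially. This is done, following Gromov \cite[5.5F]{Gromov}, by realizing a minimal relation as a pleated planar surface and estimating its area. Torsion is handled through Mostow rigidity, and cusps require a modified construction. For uniform lattices one can work instead with quasiconvex subgroups of word hyperbolic groups; see Minasyan's quotient theorem \cite{Minasyan} and \cite{GSS2}. Finally, by the work of Agol \cite{AgolVH} and Wise \cite{Wise}, finitely generated subgroups of $\Gamma$ are now known to be closed even in the pro-finite topology. This is stronger than Theorem \ref{thm:main}, but it rests on the theory of special cube complexes.

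The theorem was motivated by two kinds of large subgroups. Margulis and So\u{\i}fer \cite{MS} showed that $\Gamma$ has maximal subgroups of infinite index. Gelander and Glasner \cite{GG} showed that it has \emph{pro-dense} subgroups, that is, proper subgroups which are dense in the pro-normal topology.

\begin{cor}[\cite{GSS}]
In a lattice in $\PSL_2(\C)$, neither a pro-dense subgroup nor a maximal subgroup of infinite index is finitely generated.
\end{cor}

\begin{proof}
Subgroups of finite index are closed, so both kinds have infinite index. By Theorem \ref{thm:main}, a finitely generated subgroup of infinite index lies strictly inside a proper closed subgroup. It is therefore neither maximal nor dense.
\end{proof}

We keep the strategy of \cite{GSS} and replace its main step. Residual finiteness gives a finite index subgroup of $\Gamma$ under which the translates of the chosen axis are at least $10$ apart. The normal closure in that subgroup can be built by adjoining one Schottky group at a time, and the estimates needed to continue follow from one inequality in the Klein model. Intersecting finitely many conjugates then returns us to $\Gamma$.

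The resulting statement, Lemma \ref{lem:pingpong}, is a form of Greendlinger's lemma, and much more general forms are known. Its inductive scheme is that of the \emph{windmills} of Dahmani, Guirardel and Osin \cite[\S5.1]{DGO}, which go back to ideas of Gromov. Windmills are grown in a coned-off space in \cite{DGO,LL} and in a projection complex in \cite{CMM,BDDKPS}. The simplification here is that, once the axes are far apart, ordinary convex subsets of $\Hy$ will do. No auxiliary space, surface or diagram is constructed, and no small cancellation theorem is quoted. Separating the lifts of a closed geodesic in a finite cover is a standard device; compare \cite{Long,Gabai}.

\section{Geometrically finite groups}\label{sec:GF}

\begin{prop}\label{prop:main}
Let $\Delta$ be a geometrically finite subgroup of infinite index in a lattice $\Gamma<\PSL_2(\C)$, and let $g\in\Gamma\setminus\Delta$. Then $\Gamma$ has a nontrivial normal subgroup $N$ with $N\cap\Delta=1$ and $g\notin\Delta N$.
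\end{prop}

For $Y\subset\Hy$, write $\Hull(Y)$ for the convex hull of $Y$ and $Y^{+r}$ for its closed $r$-neighborhood, which is convex if $Y$ is. For a geodesic line $A$, let $\pi_A$ be the nearest point projection to $A$, and put
$$d_A(y,z)=d(\pi_A(y),\pi_A(z))\le d(y,z).$$
If $A$ is a diameter of the Klein model, then $\pi_A$ is the Euclidean orthogonal projection. In particular, the preimage under $\pi_A$ of an interval is convex.

A geometrically finite group $\Delta$ with limit set $\Lambda$ preserves a nonempty closed convex set $C\subset\Hy$, with ideal boundary $\Lambda$, such that
\begin{equation}\label{eq:GF}
\vol(C^{+1}/\Delta)<\infty .
\end{equation}
This is all that we will use. When $\Lambda$ has at least two points, $C$ is its convex hull and \eqref{eq:GF} is one of the standard definitions of geometric finiteness \cite[Ch.~8]{Thurston}, \cite{Bowditch}. When $\Delta$ is finite, $C$ is a fixed point. When $\Lambda=\{\infty\}$ in the upper half-space model, $\Delta$ acts cocompactly by Euclidean isometries on a line or plane $E\subset\C$, and $C=E\times[1,\infty)$.

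\begin{lem}\label{lem:Klein}
\textup{(a)} If $p\in A$ lies between $\pi_A(y)$ and $\pi_A(z)$, at distance at least $1$ from both, then $d(p,[y,z])<1$. Consequently $\diam\pi_A(Y)\le2$ for every convex set $Y$ with $d(Y,A)\ge1$.

\textup{(b)} If $Y$ is a union of convex sets with a common point, then $\Hull(Y)\subset Y^{+1}$.
\end{lem}

\begin{proof}
Use the Klein model centered at a point $p$. The unit ball about $p$ has Euclidean radius $\tau=\tanh1$, and $\tau^2>1/2$. If the Euclidean inner product $y\cdot z$ is nonpositive, then $|(y+z)/2|^2<1/2$. Hence
$$y\cdot z\le0\quad\Longrightarrow\quad d(p,[y,z])<1 .$$
In (a), take $A$ to be the first coordinate axis. The first coordinates of $y$ and $z$ have opposite signs and absolute value at least $\tau$, so $y\cdot z\le-\tau^2+(1-\tau^2)<0$. In (b), let $z$ be the common point and let $p\in\Hull(Y)$. The convex set $\{y:y\cdot z>0\}$ misses $p$, so some $y\in Y$ has $y\cdot z\le0$. Since $[y,z]\subset Y$, we get $d(p,Y)<1$.
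\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:pingpong}
Let $\cA$ be a set of lines at mutual distance at least $10$, and let $L\ge14$. For each $A\in\cA$, let $T_A$ be the group generated by a loxodromic isometry with axis $A$ and translation length $L$. Suppose that the group $M=\langle T_A:A\in\cA\rangle$ permutes $\cA$, with $wT_Aw^{-1}=T_{wA}$ for all $w\in M$ and $A\in\cA$. Fix $x\in\Hy$. Then for every nontrivial $w\in M$ there is an $A\in\cA$ with
$$d_A(x,wx)>L-6 .$$
\end{lem}

\begin{proof}
We construct subgroups $H_0\le H_1\le\cdots$ of $M$ and convex sets $W_j$ such that
\begin{enumerate}
\item[(i)] $W_j$ is $H_j$-invariant and contains the ball of radius $j$ about $x$;
\item[(ii)] $\diam\pi_A(W_j)\le2$ whenever $T_A\not\le H_j$;
\item[(iii)] the conclusion of the lemma holds for every nontrivial $w\in H_j$.
\end{enumerate}
This suffices, because (i) and (ii) force each $T_A$ to lie in $H_j$ for large $j$, so that $M=\bigcup_j H_j$.

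Start with $H_0=1$ and $W_0=\{x\}$. Given $H=H_j$ and $W=W_j$, set
$$\cB=\{B\in\cA: T_B\not\le H,\ d(B,W)<5\},\qquad K=\langle T_B:B\in\cB\rangle .$$
The group $H$ permutes $\cB$ and so normalizes $K$. Define
$$H_{j+1}=KH,\qquad W_{j+1}=\Hull(KW)^{+1}.$$
Property (i) holds because $KW=H_{j+1}W$.

\vskip4pt\noindent\emph{Step (1): ping-pong, and property} (iii).
For $B\in\cB$ consider the slab
$$S_B=\{y:d_B(x,y)<6\},$$
which contains $W$ by (ii). We claim that these slabs have pairwise disjoint complements. (This is a version of Behrstock's inequality \cite{Behrstock}.)

Suppose that $y$ lies outside both $S_B$ and $S_{B'}$, where $B\ne B'$. Apply Lemma \ref{lem:Klein}(a) to the point of $B$ at distance $5$ from $\pi_B(x)$ in the direction of $\pi_B(y)$. It gives a point $q\in[x,y]$ within $1$ of $B$ with $d_B(x,q)>4$. Choose $q'\in[x,y]$ in the same way for $B'$. By symmetry we may assume that $q\in[x,q']$. The convex set $(B')^{+5}$ is at distance at least $5$ from $B$, so its projection to $B$ has diameter at most $2$. It contains $q'$ and meets $W$, so $d_B(x,q')\le2+2$. But the set $\{d_B(x,\cdot)\le4\}$ is convex, so it contains $q$ as well. This contradiction proves the claim.

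If $y\in S_B$ and $1\ne t\in T_B$, then $d_B(x,ty)>L-6$. So $ty$ is outside $S_B$, and therefore inside all the other slabs. Call a product $t_1\cdots t_k$ \emph{reduced} if $1\ne t_i\in T_{B_i}$, where $B_i\in\cB$ and $B_i\ne B_{i+1}$. By induction on $k\ge1$, every reduced product and every $y\in W$ satisfy
\begin{equation}\label{eq:pp}
d_{B_1}(x,\,t_1\cdots t_ky)>L-6,\qquad t_1\cdots t_ky\in S_B\ \text{ for all }B\in\cB\setminus\{B_1\}.
\end{equation}
An element of $H_{j+1}\setminus H$ has the form $t_1\cdots t_kh$, with $t_1\cdots t_k$ reduced, $k\ge1$ and $h\in H$. Taking $y=hx$ proves (iii).

\vskip4pt\noindent\emph{Step (2): the convex hull, and property} (ii).
Put $V=W\cup\bigcup_{B\in\cB}B^{+5}$. By Lemma \ref{lem:Klein}(b), each set $\Hull(W\cup B^{+5})$ lies in $V^{+1}$. These sets and $W$ all contain $x$, so a second application gives $\Hull(V)\subset V^{+2}$.

Let $z\in KW$. Write $z=t_1\cdots t_ky$ with $y\in W$ and $t_1\cdots t_k$ reduced (possibly empty), and put $u_i=t_1\cdots t_i$ and $u_0=1$. For $1\le i\le k$, \eqref{eq:pp} gives
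$$d_{B_i}(x,u_{i-1}^{-1}x)<6,\qquad d_{B_i}(x,u_{i-1}^{-1}z)>L-6\ge8 .$$
By Lemma \ref{lem:Klein}(a), the segment $u_{i-1}^{-1}[x,z]$ meets $B_i^{+1}$, which is contained in $V\cap t_iV$. Thus $[x,z]$ contains a point $p_i\in u_{i-1}V\cap u_iV$. Set $p_0=x$ and $p_{k+1}=z$. The segments $[p_i,p_{i+1}]$, $0\le i\le k$, cover $[x,z]$, in whatever order the $p_i$ occur. Both ends of $[p_i,p_{i+1}]$ lie in $u_iV$. Hence $[x,z]\subset(KV)^{+2}$.

Applying Lemma \ref{lem:Klein}(b) to the union of all these segments $[x,z]$, we obtain $\Hull(KW)\subset(KV)^{+3}$, and so
$$W_{j+1}\subset(KV)^{+4}.$$
Now suppose that $T_A\not\le H_{j+1}$. Then $T_A\not\le H$ and $A\notin\cB$, so $A$ is at distance at least $5$ from $W$ and from each $B^{+5}$ with $B\in\cB$. That is, $d(A,V)\ge5$. The same reasoning applies to every $K$-translate of $A$, so $d(A,KV)\ge5$. Therefore $d(A,W_{j+1})\ge1$, and (ii) follows from Lemma \ref{lem:Klein}(a).
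\end{proof}

Next we choose the axis. The following is our version of \cite[Lemma 2.2]{GSS}.

\begin{lem}\label{lem:axis}
Let $\Gamma$ and $\Delta$ be as in Proposition \ref{prop:main}, and let $C$ be as in \eqref{eq:GF}. There are a loxodromic element $\gamma\in\Gamma$, with axis $A$, and a constant $D$ such that $\diam\pi_{hA}(C)\le D$ for all $h\in\Gamma$.
\end{lem}

\begin{proof}
Let $P$ be the ball of radius $3$ about a point $x$, and let $m$ be the finite number of $h\in\Gamma$ with $hP\cap P\ne\emptyset$. Any point is moved into $P$ by at most $m$ elements of $\Gamma$. Integrating this bound over a fundamental domain for $\Delta$ in $C^{+1}$ gives
$$\sum_{h\Delta\in\Gamma/\Delta}\vol(P\cap hC^{+1})\le m\vol(C^{+1}/\Delta)<\infty .$$
If $d(x,hC)\le2$, then $P\cap hC^{+1}$ contains a unit ball. So only finitely many translates $C_1,\dots,C_s$ of $C$ come within $2$ of $x$.

The limit set of $\Delta$ is not the whole sphere, since otherwise $C=\Hy$ and \eqref{eq:GF} would make the index of $\Delta$ finite. It is therefore nowhere dense. On the other hand, the pairs of fixed points of loxodromic elements of $\Gamma$ are dense in $\partial\Hy\times\partial\Hy$. (For these classical facts about limit sets, see \cite[\S5.3]{Beardon}.) So there is a loxodromic $\gamma\in\Gamma$ whose axis $A$ satisfies $d(x,A)<1$ and has neither endpoint in the ideal boundary of any $C_i$. The last condition makes each $\pi_A(C_i)$ bounded.

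Let $\ell$ be the translation length of $\gamma$, and suppose that a translate $C'$ of $C$ has $\diam\pi_A(C')>\ell+2$. By Lemma \ref{lem:Klein}(a), $C'$ comes within $1$ of $\gamma^j\pi_A(x)$ for some $j\in\Z$. Then $\gamma^{-j}C'$ is one of the $C_i$, and $\diam\pi_A(C')=\diam\pi_A(C_i)$. Hence the numbers $\diam\pi_{hA}(C)=\diam\pi_A(h^{-1}C)$ are bounded.
\end{proof}

The last lemma lets us move between $\Gamma$ and its finite index subgroups. Part (a) is the Zariski density argument of \cite{GSS}.

\begin{lem}\label{lem:normal}
Let $\Gamma<\PSL_2(\C)$ be a lattice.

\textup{(a)} A finite intersection of nontrivial normal subgroups of $\Gamma$ is nontrivial.

\textup{(b)} If $G\lhd\Gamma$ has finite index and $1\ne M\lhd G$, then $M$ contains a nontrivial normal subgroup of $\Gamma$.
\end{lem}

\begin{proof}
Let $1\ne N_1\lhd\Gamma$. The centralizer of $N_1$ in $\PSL_2(\C)$ is a proper algebraic subgroup normalized by $\Gamma$. It is trivial, because $\Gamma$ is Zariski dense (Borel) and $\PSL_2(\C)$ is simple. A normal subgroup $N_2\lhd\Gamma$ with $N_1\cap N_2=1$ centralizes $N_1$, and so is trivial. Induction gives (a). For (b), apply (a) in the lattice $G$ to the finitely many $\Gamma$-conjugates of $M$.
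\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $\gamma$, $A$ and $D$ from Lemma \ref{lem:axis}. Since $\Gamma$ is discrete and $\langle\gamma\rangle$ is cocompact on $A$, the elements $h\in\Gamma$ with $d(A,hA)<10$ form finitely many double cosets $\langle\gamma\rangle h_i\langle\gamma\rangle$. The group $\Gamma$ is finitely generated and linear, hence residually finite by Mal'cev's theorem. Choose a finite index normal subgroup $G\lhd\Gamma$ omitting those commutators $[h_i,\gamma]$ which are nontrivial.

If $h=\gamma^ah_i\gamma^b$ lies in $G$, then $h_i$ and $\gamma$ commute modulo $G$, so they commute. Thus every $h\in G$ with $d(A,hA)<10$ commutes with $\gamma$, and in particular preserves $A$. It follows that the lines of $\cA=\{hA:h\in G\}$ are at mutual distance at least $10$, and that for each $n$ the groups
$$T_{hA}=h\langle\gamma^n\rangle h^{-1}\qquad(h\in G)$$
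are well defined.

Fix $x\in C$. Choose $n$ so that $\gamma^n$ lies in $G$ and has translation length
$$L\ge D+d(x,gx)+14 .$$
The groups $T_{hA}$ generate a nontrivial normal subgroup $M$ of $G$, to which Lemma \ref{lem:pingpong} applies. If $w\in\Delta\cup\Delta g$, then $wx$ is within $d(x,gx)$ of $C$, and so
$$d_B(x,wx)\le D+d(x,gx)<L-6\qquad\text{for all }B\in\cA .$$
Hence $M$ contains no nontrivial element of $\Delta\cup\Delta g$. Since $1\notin\Delta g$, this says that $M\cap\Delta=1$ and $g\notin\Delta M$. By Lemma \ref{lem:normal}(b), $M$ contains a nontrivial normal subgroup $N$ of $\Gamma$, which has the same two properties.
\end{proof}

\section{Finitely generated subgroups}

To pass to arbitrary finitely generated subgroups we need the same two results on Kleinian groups as \cite{GSS}.

\begin{thm}[Tameness; Agol \cite{AgolTame}, Calegari--Gabai \cite{CG}]\label{thm:tame}
A complete hyperbolic $3$-manifold with finitely generated fundamental group is tame, meaning that it is homeomorphic to the interior of a compact $3$-manifold.
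\end{thm}

\begin{thm}[Covering; Thurston \cite[Ch.~9]{Thurston}, Canary \cite{Canary}]\label{thm:cover}
Suppose that $\Delta$ is a subgroup of a torsion-free lattice $\Gamma<\PSL_2(\C)$, that $\Hy/\Delta$ is tame, and that $\Delta$ is not geometrically finite. Then there are finite index subgroups $F\le\Delta$ and $H\le\Gamma$ with $F\lhd H$ and $H/F\cong\Z$.
\end{thm}

\begin{cor}\label{cor:dichotomy}
The conclusion of Theorem \ref{thm:cover} holds for any lattice $\Gamma<\PSL_2(\C)$ and any finitely generated subgroup $\Delta$ that is not geometrically finite.
\end{cor}

\begin{proof}
Selberg's lemma provides a torsion-free subgroup $\Gamma_0\le\Gamma$ of finite index. The group $\Delta\cap\Gamma_0$ has finite index in $\Delta$, so it too is finitely generated and not geometrically finite. Apply Theorems \ref{thm:tame} and \ref{thm:cover} to $\Delta\cap\Gamma_0\le\Gamma_0$.
\end{proof}

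We can now deduce the theorem from the introduction.

\begin{mainagain}
Every lattice $\Gamma<\PSL_2(\C)$ has a well defined pro-normal topology, in which all finitely generated subgroups are closed. Furthermore, a finitely generated subgroup of infinite index equals the intersection of the open subgroups that strictly contain it.
\end{mainagain}

\begin{proof}
The topology is well defined by Lemma \ref{lem:normal}(a). A subgroup of finite index contains a nontrivial normal subgroup, so it is open and closed. Let $\Delta$ be finitely generated of infinite index, and let $g\in\Gamma\setminus\Delta$. Since open subgroups are closed, both remaining assertions follow once we find a nontrivial $N\lhd\Gamma$ such that the open subgroup $\Delta N$ omits $g$ and differs from $\Delta$.

\vskip4pt\noindent\emph{Case (1): $\Delta$ is geometrically finite.}
Take $N$ from Proposition \ref{prop:main}. Then $g\notin\Delta N$, and $\Delta N\ne\Delta$ because $N\ne1$ and $N\cap\Delta=1$.

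\vskip4pt\noindent\emph{Case (2): $\Delta$ is not geometrically finite.}
Take $F$ and $H$ from Corollary \ref{cor:dichotomy}. The preimages in $H$ of the subgroups $n\Z\le\Z$, $n\ge1$, have finite index in $\Gamma$ and intersect in $F$. So $F$ is closed in the pro-finite topology of $\Gamma$, and so is $\Delta$, being a finite union of cosets of $F$. Hence $g\notin\Delta N$ for some $N\lhd\Gamma$ of finite index. This $N$ is nontrivial, and $\Delta N\ne\Delta$ because $\Delta$ has infinite index.
\end{proof}

\begin{remark}
It is noted in \cite{GSS} that finitely generated subgroups remain closed when the topology is defined using only characteristic subgroups. In fact this gives the same topology. By Mostow--Prasad rigidity $\operatorname{Out}(\Gamma)$ is finite, so a nontrivial normal subgroup has finitely many images under $\operatorname{Aut}(\Gamma)$. Their intersection is characteristic, and it is nontrivial by Lemma \ref{lem:normal}(a).
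\end{remark}

\begin{thebibliography}{99}

\bibitem{AgolTame} I. Agol, \emph{Tameness of hyperbolic $3$-manifolds}, arXiv:math/0405568.

\bibitem{AgolVH} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{Beardon} A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem{Behrstock} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem{BDDKPS} M. Bestvina, R. Dickmann, G. Domat, S. Kwak, P. Patel and E. Stark, \emph{Free products from spinning and rotating families}, arXiv:2010.10735.

\bibitem{Bowditch} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. \textbf{113} (1993), 245--317.

\bibitem{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic $3$-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006), 385--446.

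\bibitem{Canary} R. D. Canary, \emph{A covering theorem for hyperbolic $3$-manifolds and its applications}, Topology \textbf{35} (1996), 751--778.

\bibitem{CMM} M. Clay, J. Mangahas and D. Margalit, \emph{Right-angled Artin groups as normal subgroups of mapping class groups}, arXiv:2001.10587.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem{Gabai} D. Gabai, \emph{Homotopy hyperbolic $3$-manifolds are virtually hyperbolic}, J. Amer. Math. Soc. \textbf{7} (1994), 193--198.

\bibitem{GG} T. Gelander and Y. Glasner, \emph{Countable primitive groups}, arXiv:math/0503001.

\bibitem{GSS} Y. Glasner, J. Souto and P. Storm, \emph{Finitely generated subgroups of lattices in $\PSL_2\C$}, arXiv:math/0504441.

\bibitem{GSS2} Y. Glasner, J. Souto and P. Storm, \emph{Normal complements to quasiconvex subgroups}, manuscript, available from the first author's web page.

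\bibitem{Gromov} M. Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{LL} S. Lamy and A. Lonjou, \emph{Introduction to a small cancellation theorem}, arXiv:2005.05821.

\bibitem{Long} D. D. Long, \emph{Immersions and embeddings of totally geodesic surfaces}, Bull. London Math. Soc. \textbf{19} (1987), 481--484.

\bibitem{MS} G. A. Margulis and G. A. So\u{\i}fer, \emph{Maximal subgroups of infinite index in finitely generated linear groups}, J. Algebra \textbf{69} (1981), 1--23.

\bibitem{Minasyan} A. Minasyan, \emph{On residualizing homomorphisms preserving quasiconvexity}, arXiv:math/0406126.

\bibitem{Thurston} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton University lecture notes, 1979.

\bibitem{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Annals of Mathematics Studies 209, Princeton University Press, 2021.

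\end{thebibliography}

\end{document}
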